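\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\title{A short proof of the inversion formula for the Radon transform on valuations.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\One{\mathbf{1}}
\def\vi{V^\infty}
\def\vmi{V^{-\infty}}
\def\qed{\hfill Q.E.D.\medskip}
\DeclareMathOperator{\supp}{supp}
\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{subsection}

\begin{document}
\maketitle

\begin{abstract}
A new proof is given of Alesker's inversion formula for the Radon
transform on generalized valuations on the real projective space.
The transform is shown to act on the Legendrian cycle of a valuation
by the Legendre transformation. This gives the formula up to one
constant, which is found by evaluating on a ball. The inversion
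formula for constructible functions is not used.
\end{abstract}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction.}

\subsection{An overview of the article.}

In \cite{Al} Alesker defined pull-back and push-forward of valuations
on manifolds and combined them into a Radon transform. He then
inverted this transform for the double fibration of points and
hyperplanes in $\RR\PP^n$. The same formula was known for
constructible functions, by work of Khovanskii and Pukhlikov
\cite{KP} and Schapira \cite{Sch}; for the complex case see Viro
\cite{Vi}.

Alesker's proof is a reduction, by density, to the theorem of
Khovanskii and Pukhlikov. Its difficulty lies in computing the
transform of the indicator function of a convex set. That computation
rests on the pull-back of generalized valuations under immersions,
which is constructed with oriented blow ups. It also uses a microlocal
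study of a degenerating family of convex bodies, and the Morse lemma
with parameters. Recently Bernig and Lebovici \cite{BL} compared the
operations on valuations with those on subanalytic constructible
functions under general transversality assumptions, using the calculus
of characteristic cycles. This offers another approach to the
reduction. We know of no earlier proof that avoids the reduction.

The goal of this article is to prove the inversion formula directly.
We use none of the tools just listed, nor any inversion formula for
constructible functions. No result of \cite{Al} is assumed. In
particular we prove that the transform is well defined, preserves
smoothness, and extends to generalized valuations. The results that
we quote are collected in Section \ref{S:background}. They are the
basic facts on the product of valuations, in terms of which the
transform is defined, and textbook facts on distributions and sphere
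bundles.

\subsection{The main result and the idea of the proof.}

Let $Z\subset\RR\PP^n\times\RR\PP^{n\vee}$ be the manifold of incident
pairs (point, hyperplane), with projections $q_1,q_2$. The Radon
transform $R=q_{2*}q_1^*$ of \cite{Al}, Sections 3.6 and 4.1, is
defined by
\begin{equation}\label{E:def}
\langle R\phi,\psi\rangle=\int_Z q_1^*\phi\cdot q_2^*\psi,
\qquad \phi\in\vi(\RR\PP^n),\ \psi\in\vi(\RR\PP^{n\vee}).
\end{equation}
The two pull-backs are generalized valuations, and the dot is the
partial product of Alesker and Bernig \cite{AB}. The dual transform
$R^t$ is obtained by exchanging $q_1$ and $q_2$.

\begin{theorem}[\cite{Al}, Section 4.3]\label{T:main}
Let $n\geq1$. Formula \eqref{E:def} defines a continuous operator
$R\colon\vi(\RR\PP^n)\to\vi(\RR\PP^{n\vee})$, which has a unique
weakly continuous extension to generalized valuations. The same holds
for $R^t$. For every $\phi\in\vmi(\RR\PP^n)$,
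\begin{equation}\label{E:main}
(-1)^{n-1}R^tR\phi=\phi+\frac{(-1)^{n-1}-1}{2}
\left(\int_{\RR\PP^n}\phi\right)\chi .
\end{equation}
For odd $n$ the operator $R$ is injective. For even $n$ its kernel is
$\CC\chi$.
\end{theorem}

A generalized valuation $\phi$ is determined, up to a multiple of
$\chi$, by a Legendrian cycle $T(\phi)$ on the cosphere bundle.
Identify $\RR\PP^{n\vee}$ with $\RR\PP^n$, so that $R^t=R$. The
cosphere bundle is doubly covered by the manifold of orthonormal pairs
$(x,y)$ in $\RR^{n+1}$. We show that
$$T(R\phi)=\pm J_*T(\phi),\qquad J(x,y)=(y,-x).$$
The unknown sign disappears on squaring, and $J^2$ is the antipodal
map, which acts on orientations of $S^n$ by $(-1)^{n-1}$. Hence
$R^2\phi-(-1)^{n-1}\phi$ is a multiple of $\chi$. A ball of radius
$\pi/4$ determines the multiple.

The principle that a Radon transform acts microlocally by the Legendre
transformation is classical. For sheaves it goes back to Brylinski
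\cite{Br}. For real constructible functions it was developed by Matsui
and Takeuchi \cite{MT}, and Gao \cite{Gao} discusses its lift to the
sphere. The formulas of Lemma \ref{L:submersion} parallel the rules
for characteristic cycles in \cite{KS}, Ch.~IX, and the first two
appear in \cite{Al}. Lemmas \ref{L:rigid} and \ref{L:smoothing} are
versions, for compact manifolds, of arguments given on $\RR^n$ in
\cite{AB}, Section 8. What we add is the observation that this
principle can be checked directly on smooth valuations, where only a
transversal intersection of two submanifolds is involved, and that it
suffices for the whole theorem.

\subsection{Notation and conventions.}

\noindent$\bullet$ $M$ is a compact connected manifold without
boundary, of dimension $m\geq2$. The same is assumed of $Z$ in Section
\ref{S:lemmas}.

\noindent$\bullet$ $\pi\colon\PP_M=\PP_+(T^*M)\to M$ is the cosphere
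bundle, and $s$ is its fiberwise antipodal map. A form on $\PP_M$ is
\emph{vertical} if its product with a contact form is zero.

\noindent$\bullet$ $o_M$ is the orientation local system. A form on
$M$ or $\PP_M$ is \emph{twisted} if it has coefficients in $o_M$ or
$\pi^*o_M$, respectively.

\noindent$\bullet$ In fiber integration the base precedes the fiber.
Thus integration along closed fibers commutes with $d$.

\noindent$\bullet$ The symbol $\pm$ stands for a sign that does not
depend on the valuation or form in question. Its value will never be
needed.

\section{Background.}\label{S:background}

\subsection{Valuations and their currents.}

We refer to \cite{A2}, \cite{AF}, \cite{A4} for the following facts. A
smooth valuation on $M$ is a function on compact submanifolds with
corners $P\subset M$ of the form
$$[\omega,\mu](P)=\int_{N(P)}\omega+\int_P\mu .$$
Here $\omega$ is a twisted $(m-1)$-form on $\PP_M$, $\mu$ is a twisted
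$m$-form on $M$, and $N(P)$ is the normal cycle, formed with inner
conormals. Smooth valuations form a commutative Fr\'echet algebra
$\vi(M)$, natural under diffeomorphisms, whose unit is the Euler
characteristic $\chi$.

The pairing $\langle\phi,\psi\rangle=(\phi\cdot\psi)(M)$ embeds
$\vi(M)$ as a weakly dense subspace of its dual $\vmi(M)$, the space
of generalized valuations. One writes $\int\xi=\langle\xi,\chi\rangle$.
The generalized valuation $\phi\mapsto\phi(P)$ is denoted by $\One_P$;
note that $\One_M=\chi$.

A generalized valuation $\xi$ is determined by the two currents
$C(\xi)$ and $T(\xi)$ defined by
$$\langle\xi,[\omega,\mu]\rangle=\langle T(\xi),\omega\rangle
+\langle C(\xi),\mu\rangle .$$
Thus $C(\xi)$ is a generalized function on $M$. Since $\PP_M$ is
canonically oriented, $T(\xi)$ is a twisted $m$-form on $\PP_M$ with
distributional coefficients. By definition $T(\One_P)=[[N(P)]]$,
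$C(\chi)=1$ and $T(\chi)=0$. For every $\xi$ one has (\cite{AB},
Section 8)
\begin{equation}\label{E:relations}
dT(\xi)=0,\qquad T(\xi)\text{ is vertical},\qquad
\pi_*T(\xi)=\pm\,dC(\xi).
\end{equation}

By Rumin's theorem \cite{Ru}, every smooth valuation has a
representative $[\omega,\mu]$ with $d\omega$ vertical. For any such
representative, Bernig's formula for the pairing (\cite{Be}, Section
1) gives
\begin{equation}\label{E:bernig}
C([\omega,\mu])=\pi_*\omega,\qquad
T([\omega,\mu])=\pm s^*(d\omega+\pi^*\mu).
\end{equation}

We say that $\xi$ vanishes on an open set $U\subset M$ if both its
currents vanish over $U$. This defines $\supp\xi$. By the theorem of
Bernig and Br\"ocker \cite{BB}, a smooth $\xi$ vanishes on $U$ if and
only if $\xi(P)=0$ for all $P\subset U$.

\subsection{Wave fronts and the partial product.}\label{Ss:wave}

Let $\Gamma$ be a closed conic subset of a cotangent bundle with the
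zero section removed. Distributions $u_k$ converge to $u$ in
H\"ormander's space $C^{-\infty}_\Gamma$ if and only if they converge
weakly and, in local coordinates,
\begin{equation}\label{E:seminorm}
\sup_k\,\sup_{\lambda\in V}|\lambda|^N|\widehat{fu_k}(\lambda)|<\infty
\end{equation}
for all $N$, all test functions $f$, and all closed cones $V$ with
$(\supp f\times V)\cap\Gamma=\emptyset$. Restriction to a submanifold
whose conormal bundle misses $\Gamma$ is defined and sequentially
continuous on $C^{-\infty}_\Gamma$. See \cite{Ho}, Definition 8.2.2,
the remark following it, and Theorem 8.2.4.

For $\Gamma\subset T^*\PP_M\setminus\underline0$, let $V_\Gamma(M)$ be
the space of generalized valuations $\xi$ such that $C(\xi)$ is smooth
and $WF(T(\xi))\subset\Gamma$. Convergence in $V_\Gamma(M)$ means
convergence of $C$ in $C^\infty$ and of $T$ in $C^{-\infty}_\Gamma$.
The product in \eqref{E:def} is provided by the next theorem, which is
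the case $\Lambda_1=\Lambda_2=\emptyset$ of \cite{AB}, Theorem 8.3.

\begin{theorem}\label{T:AB}
Let $\Gamma_1,\Gamma_2\subset T^*\PP_M\setminus\underline0$ be closed
conic sets. Assume that none of their elements vanishes on the tangent
space to a fiber of $\pi$, and that
$\Gamma_1\cap(-s^*\Gamma_2)=\emptyset$. Then the product of smooth
valuations extends to a jointly sequentially continuous bilinear map
$V_{\Gamma_1}(M)\times V_{\Gamma_2}(M)\to\vmi(M)$.
\end{theorem}

\section{The Legendrian cycle of a valuation.}\label{S:lemmas}

\subsection{Valuations with a smooth cycle.}

\begin{lemma}\label{L:rigid}
Let $\xi\in\vmi(M)$.

(i) If $T(\xi)=0$, then $\xi\in\CC\chi$.

(ii) If $T(\xi)$ is a smooth form, then $\xi$ is a smooth valuation.
\end{lemma}
{\bf Proof.} (i) By \eqref{E:relations} the function $C(\xi)$ is a
constant $c$. Hence $\xi$ and $c\chi$ have the same currents.

(ii) By \eqref{E:relations} the form $\tau=s^*T(\xi)$ is closed and
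vertical, and $\pi_*\tau=\pm dC(\xi)$ is exact. The Gysin sequence
$$H^m(M,o_M)\overset{\pi^*}{\longrightarrow}H^m(\PP_M,\pi^*o_M)
\overset{\pi_*}{\longrightarrow}H^1(M)$$
is exact, so $\tau=d\omega+\pi^*\mu$ for some smooth twisted forms
$\omega,\mu$. The form $\pi^*\mu$ is vertical, because a contact
hyperplane projects onto a hyperplane in $TM$. Therefore $d\omega$ is
vertical, and \eqref{E:bernig} gives $T([\omega,\mu])=\pm T(\xi)$. By
(i), $\xi\in\pm[\omega,\mu]+\CC\chi$. \qed

\subsection{Pull-back and push-forward under submersions.}

Let $q\colon Z\to M$ be a submersion. The push-forward of
$\xi\in\vi(Z)$ is defined by $(q_*\xi)(P)=\xi(q^{-1}P)$. The pull-back
$q^*\colon\vmi(M)\to\vmi(Z)$ is the transpose of $q_*$. Put
$S=Z\times_M\PP_M$ and consider the maps
$$\PP_Z\overset{i}{\hookleftarrow}S\overset{p}{\longrightarrow}\PP_M,$$
where $i$ is the pull-back of covectors and $p$ is the projection. The
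fibers of $p$ are those of $q$, so $p_*i^*$ takes twisted forms on
$\PP_Z$ to twisted forms on $\PP_M$.

\begin{lemma}\label{L:submersion}
(i) $q_*[\omega,\mu]=[p_*i^*\omega,q_*\mu]$. In particular
$q_*\colon\vi(Z)\to\vi(M)$ is well defined and continuous.

(ii) For $\phi\in\vmi(M)$ one has $C(q^*\phi)=q^*C(\phi)$ and
$T(q^*\phi)=i_*p^*T(\phi)$.

(iii) For $\xi\in\vi(Z)$ one has $T(q_*\xi)=\pm p_*i^*T(\xi)$.
\end{lemma}
{\bf Proof.} Locally $q$ is the projection of a product, so
$N(q^{-1}P)=i(p^{-1}N(P))$. Fubini's theorem gives (i), and (ii) is
the transpose of (i).

To prove (iii), write $\xi=[\omega,\mu]$ with $d\omega$ vertical. Let
$\alpha_Z,\alpha_M$ be contact forms on $\PP_Z,\PP_M$. Then
$i^*\alpha_Z$ is a nowhere vanishing multiple of $p^*\alpha_M$, so
$$\alpha_M\wedge d(p_*i^*\omega)=p_*(p^*\alpha_M\wedge i^*d\omega)=0.$$
Hence \eqref{E:bernig} applies to the representative of $q_*\xi$ in
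(i). It remains to note that
$$d(p_*i^*\omega)+\pi^*q_*\mu=p_*i^*(d\omega+\pi^*\mu),$$
and that $s^*$ commutes with $p_*i^*$. \qed

\subsection{Smoothing.}

We keep the notation above and put
$\Gamma=T^*_S\PP_Z\setminus\underline0$.

\begin{lemma}\label{L:smoothing}
Let $\phi\in\vi(M)$ and $\xi=q^*\phi$. Then $\xi\in V_\Gamma(Z)$, and
there are $\xi_k\in\vi(Z)$ converging to $\xi$ in $V_\Gamma(Z)$. They
can be chosen so that any neighborhood of $q^{-1}(\supp\phi)$ contains
$\supp\xi_k$ for large $k$.
\end{lemma}
{\bf Proof.} By Lemma \ref{L:submersion}(ii), $\xi$ is supported in
$q^{-1}(\supp\phi)$, the function $C(\xi)$ is smooth, and
$T(\xi)=i_*\theta$ for a smooth form $\theta$ on $S$.

Choose vector fields $v_1,\dots,v_r$ on $Z$ whose natural lifts span
every tangent space of $\PP_Z$. In a chart the affine vector fields
have this property, so such a choice exists by compactness. For
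$t\in\RR^r$ let $g_t$ be the time one flow of $\sum t_av_a$, and let
$\tilde g_t$ be its lift to $\PP_Z$. Take smooth probability densities
$\rho_k$ supported in $\{|t|\leq1/k\}$ and set
$$\xi_k=\int\rho_k(t)\,g_{t*}\xi\;dt .$$
The map $(t,w)\mapsto(\tilde g_tw,w)\in\PP_Z\times\PP_Z$ is a
submersion for small $t$. So for large $k$ the operator
$\int\rho_k(t)\tilde g_{t*}\,dt$ has a smooth kernel. Thus $T(\xi_k)$
is smooth, and $\xi_k$ is smooth by Lemma \ref{L:rigid}(ii). We discard
the finitely many other $k$.

The assertion on supports is clear. So are the convergence
$C(\xi_k)\to C(\xi)$ in $C^\infty$ and the weak convergence
$T(\xi_k)\to T(\xi)$. It remains to check \eqref{E:seminorm}. In
local coordinates, the Fourier transform of a coefficient of
$f\,\tilde g_{t*}i_*\theta$ has the form
$$\int_S e^{-\sqrt{-1}\,\lambda\cdot\tilde g_t(w)}\,a(t,w)\,dw,$$
where $a$ is smooth and vanishes unless $\tilde g_t(w)\in\supp f$.
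Since $\supp f\times V$ misses $\Gamma$, at $t=0$ the differential of
the phase along $S$ has norm at least $c|\lambda|$ on $\supp f\cap S$,
for some $c>0$ and all $\lambda\in V$. By compactness such a bound
persists on the support of $a$ for small $t$. Integration by parts
shows that the integral is $O(|\lambda|^{-N})$ on $V$, uniformly for
small $t$. At $t=0$ this gives $\xi\in V_\Gamma(Z)$, and averaging over
$t$ gives \eqref{E:seminorm}. \qed

\section{The Radon transform on the projective space.}

For $n=1$ the maps $q_1,q_2$ are diffeomorphisms. Then $R$ and $R^t$
are induced by mutually inverse diffeomorphisms, and Theorem
\ref{T:main} is immediate. From now on $n\geq2$.

\subsection{The Legendre transformation.}

Put $X=\RR\PP^n$, and identify $\RR\PP^{n\vee}$ with $X$ by taking
orthogonal complements. Then $Z\subset X\times X$ consists of the
pairs of orthogonal lines. The flip of $X\times X$ preserves $Z$ and
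exchanges $q_1$ with $q_2$, so $R^t=R$. Let
$$W=\{(x,y)\in S^n\times S^n\mid x\cdot y=0\},\qquad J(x,y)=(y,-x).$$
The manifold $W$ is connected, since $n\geq2$. Sending $(x,y)$ to the
covector $y\cdot dx$ at $[x]$ identifies $\PP_X$ with $W/\{1,J^2\}$.

The orientation of $S^n$ trivializes the pull-back of $o_X$ to $W$,
and the antipodal map of $S^n$ has degree $(-1)^{n-1}$. So twisted
forms on $\PP_X$, smooth or not, are the forms $\tau$ on $W$ with
$(J^2)^*\tau=(-1)^{n-1}\tau$. The operator $J_*=(J^{-1})^*$ preserves
this space, and on it
\begin{equation}\label{E:square}
J_*^2=(-1)^{n-1}.
\end{equation}

For $j=1,2$ let $S_j,i_j,p_j,\Gamma_j$ be the objects attached to
$q_j$ in Section \ref{S:lemmas}.

\begin{lemma}\label{L:legendre}
The submanifolds $S_1,S_2\subset\PP_Z$ are transversal, and
$\Gamma_1,\Gamma_2$ satisfy the assumptions of Theorem \ref{T:AB}. For
every smooth twisted $n$-form $\tau$ on $\PP_X$,
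\begin{equation}\label{E:basechange}
p_{2*}i_2^*\,i_{1*}p_1^*\,\tau=\pm J_*\tau .
\end{equation}
\end{lemma}
{\bf Proof.} We have $S_j=\PP_+(E_j)$, where $E_j=q_j^*T^*X$ is a
subbundle of $T^*Z$ of rank $n$. Since $Z$ is a submanifold of
$X\times X$, we have $E_1+E_2=T^*Z$. Hence $S_1$ and $S_2$ are
transversal, that is, $\Gamma_1\cap\Gamma_2=\emptyset$. Each $S_j$ is
$s$-invariant, so $-s^*\Gamma_j=\Gamma_j$. Each $S_j$ is mapped
submersively onto $Z$, so no element of $\Gamma_j$ vanishes on the
tangent space to a fiber of $\pi$.

As $\dim Z=2n-1$, the bundle $E_1\cap E_2$ has rank one.
Differentiating $x\cdot y=0$ shows that it is spanned by
$$y\cdot dx=-x\cdot dy .$$
A point of $S_1\cap S_2$ is thus represented by $y\cdot dx$ for a pair
$(x,y)\in W$, unique up to a common sign. The map $p_1$ sends this
point to the class of $(x,y)$, and $p_2$ sends it to the class of
$(y,-x)$. So $p_1$ and $p_2$ restrict to diffeomorphisms
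$S_1\cap S_2\to\PP_X$ which differ by the map induced by $J$.

Take local coordinates $(u,v,w)$ on $\PP_Z$ in which $S_1=\{u=0\}$ and
$S_2=\{v=0\}$. Up to sign, $i_{1*}p_1^*\tau$ is
$\delta(u)\,du\wedge p_1^*\tau$. Its restriction to $S_2$ is therefore
the push-forward to $S_2$ of the form $(p_1^*\tau)|_{S_1\cap S_2}$.
Applying $p_{2*}$ gives $J_*\tau$, up to a sign which comes from
orientations. This sign does not depend on $\tau$ and is locally
constant on $W$, hence constant. \qed

\subsection{The action of the Radon transform on cycles.}

Put $\kappa=\chi(\RR\PP^{n-1})=\frac12\left(1+(-1)^{n-1}\right)$.

\begin{proposition}\label{P:radon}
Formula \eqref{E:def} defines a continuous operator
$R\colon\vi(X)\to\vi(X)$ satisfying
$\langle R\phi,\psi\rangle=\langle\phi,R\psi\rangle$. Its transpose is
its unique weakly continuous extension to $\vmi(X)$. Moreover:

(i) $T(R\phi)=\pm J_*T(\phi)$ for all $\phi\in\vmi(X)$;

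(ii) $R\chi=\kappa\chi$;

(iii) $\supp R\phi\subset q_2(q_1^{-1}(\supp\phi))$ for all
$\phi\in\vi(X)$.
\end{proposition}
{\bf Proof.} Let $\phi,\psi\in\vi(X)$. By Lemmas \ref{L:smoothing} and
\ref{L:legendre}, the product in \eqref{E:def} is defined. It is
symmetric in $\phi,\psi$, by commutativity and the flip of $Z$. Choose
smooth $\xi_k\to q_1^*\phi$ in $V_{\Gamma_1}(Z)$ and
$\eta_l\to q_2^*\psi$ in $V_{\Gamma_2}(Z)$ as in Lemma
\ref{L:smoothing}. Then Theorem \ref{T:AB} gives
$$\langle R\phi,\psi\rangle
=\lim_k\lim_l\,\langle\eta_l,\xi_k\rangle
=\lim_k\,\langle q_2^*\psi,\xi_k\rangle
=\lim_k\,\langle q_{2*}\xi_k,\psi\rangle .$$
By the Banach--Steinhaus theorem $R\phi$ is a generalized valuation,
and
\begin{equation}\label{E:limit}
R\phi=\lim_k q_{2*}\xi_k\quad\text{weakly.}
\end{equation}

The restriction $i_2^*$ is sequentially continuous on
$C^{-\infty}_{\Gamma_1}$, because $\Gamma_1\cap\Gamma_2=\emptyset$.
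Hence Lemma \ref{L:submersion} and \eqref{E:basechange} give
$$T(R\phi)=\pm\lim_k p_{2*}i_2^*T(\xi_k)
=\pm p_{2*}i_2^*\,i_{1*}p_1^*T(\phi)=\pm J_*T(\phi).$$
This form is smooth, so $R\phi$ is smooth by Lemma \ref{L:rigid}(ii).

Thus $R$ is an everywhere defined operator on the Fr\'echet space
$\vi(X)$, symmetric for a continuous non-degenerate pairing. Its graph
is therefore closed, and $R$ is continuous. Its transpose is weakly
continuous and extends $R$. The uniqueness of the extension, and (i)
for generalized $\phi$, follow from the density of $\vi(X)$.

For (ii), note that $q_1^*\chi=\chi$ by Lemma \ref{L:submersion}(ii),
so we may take $\xi_k=\chi$ in \eqref{E:limit}. The fiber of $q_2$ is
$\RR\PP^{n-1}$, whence
$(q_{2*}\chi)(P)=\chi(q_2^{-1}P)=\kappa\chi(P)$.

For (iii), let $U$ be an open set whose closure misses
$q_2(q_1^{-1}(\supp\phi))$. For large $k$ the valuation $\xi_k$
vanishes on $q_2^{-1}(U)$, so $q_{2*}\xi_k$ vanishes on $U$. By
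\eqref{E:limit}, so does $R\phi$. \qed

\subsection{The inversion formula.}

{\bf Proof of Theorem \ref{T:main}.} The assertions preceding
\eqref{E:main} are contained in Proposition \ref{P:radon}.

\medskip
\underline{Step 1.} Let $\phi\in\vmi(X)$. By Proposition
\ref{P:radon}(i) and \eqref{E:square} we have
$T(R^2\phi)=(-1)^{n-1}T(\phi)$. Lemma \ref{L:rigid}(i) then gives
$$R^2\phi=(-1)^{n-1}\phi+c(\phi)\chi$$
for some number $c(\phi)$. Since $R^2$ is symmetric,
$c(\phi)\int\psi=c(\psi)\int\phi$ for every smooth $\psi$. Taking
$\psi$ with $\int\psi=1$, we obtain a constant $c$ such that
\begin{equation}\label{E:upto}
R^2\phi=(-1)^{n-1}\phi+c\left(\int\phi\right)\chi .
\end{equation}

\underline{Step 2.} Let us find $c$. Fix a unit vector $e$ and put
$$B=\{[x]\mid\,|x\cdot e|\geq1/\sqrt2\},\qquad
A=\{[x]\mid\,|x\cdot e|\leq1/\sqrt2\},$$
where $x\in S^n$. Thus $B$ is a closed ball of radius $\pi/4$, and $A$
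is the closure of its complement. The set $A$ retracts by deformation
onto the hyperplane $e^\perp$, so $\chi(A)=\kappa$, while $\chi(B)=1$.
The normal cycles $N(B)$ and $N(A)$ are the connected manifolds
parametrized, respectively, by
$$\left(\frac{e+u}{\sqrt2},\,\frac{e-u}{\sqrt2}\right)
\quad\text{and}\quad
\left(\frac{e+u}{\sqrt2},\,-\frac{e-u}{\sqrt2}\right),
\qquad u\in S^n\cap e^\perp .$$
Hence $J$ maps $N(B)$ onto $N(A)$. By Proposition \ref{P:radon}(i) and
Lemma \ref{L:rigid}(i), $R\One_B=\varepsilon\One_A+b\chi$ with
$\varepsilon\in\{1,-1\}$ and $b\in\CC$. In other words,
\begin{equation}\label{E:ball}
(R\phi)(B)=\varepsilon\,\phi(A)+b\int\phi
\qquad\text{for all }\phi\in\vi(X).
\end{equation}

Let $\mu$ be a smooth measure of total mass one supported in the
interior of $B$. No point of $\supp\mu$ is orthogonal to a point of
$B$. By Proposition \ref{P:radon}(iii), $R\mu$ vanishes on a
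neighborhood of $B$. By additivity it follows that
$$(R\mu)(B)=0,\qquad
(R\mu)(A)=(R\mu)(X)=\langle\mu,R\chi\rangle=\kappa .$$
Substituting $\phi=\mu$, $\phi=\chi$ and $\phi=R\mu$ into
\eqref{E:ball}, we get in turn
$$b=0,\qquad \kappa=\varepsilon\kappa,\qquad
(R^2\mu)(B)=\varepsilon\kappa=\kappa .$$
On the other hand, \eqref{E:upto} gives $(R^2\mu)(B)=(-1)^{n-1}+c$.
Therefore
$$c=\kappa-(-1)^{n-1}=\frac{1-(-1)^{n-1}}{2}.$$
Multiplying \eqref{E:upto} by $(-1)^{n-1}$ yields \eqref{E:main}.

\medskip
\underline{Step 3.} If $n$ is odd, \eqref{E:main} says that $R^tR$ is
the identity, so $R$ is injective. If $n$ is even and $R\phi=0$, then
\eqref{E:main} gives $\phi=(\int\phi)\chi$. Conversely, for even $n$ we
have $R\chi=\kappa\chi=0$. \qed

\begin{thebibliography}{99}

\bibitem{A2} S. Alesker, Theory of valuations on manifolds, II.
Adv. Math. 207 (2006), 420--454.

\bibitem{A4} S. Alesker, Theory of valuations on manifolds, IV. New
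properties of the multiplicative structure. In: Geometric aspects of
functional analysis, Lecture Notes in Math. 1910, Springer, 2007,
1--44.

\bibitem{Al} S. Alesker, Valuations on manifolds and integral
geometry. Geom. Funct. Anal. 20 (2010), 1073--1143; arXiv:0905.4046.

\bibitem{AB} S. Alesker, A. Bernig, The product on smooth and
generalized valuations. Amer. J. Math. 134 (2012), 507--560;
arXiv:0904.1347.

\bibitem{AF} S. Alesker, J. H. G. Fu, Theory of valuations on
manifolds, III. Multiplicative structure in the general case. Trans.
Amer. Math. Soc. 360 (2008), 1951--1981.

\bibitem{Be} A. Bernig, A product formula for valuations on manifolds
with applications to the integral geometry of the quaternionic line.
Comment. Math. Helv. 84 (2009), 1--19.

\bibitem{BB} A. Bernig, L. Br\"ocker, Valuations on manifolds and
Rumin cohomology. J. Differential Geom. 75 (2007), 433--457.

\bibitem{BL} A. Bernig, V. Lebovici, Operations on constructible
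functions and generalized valuations. arXiv:2603.15303 (2026).

\bibitem{Br} J.-L. Brylinski, Transformations canoniques, dualit\'e
projective, th\'eorie de Lefschetz, transformations de Fourier et
sommes trigonom\'etriques. Ast\'erisque 140--141 (1986), 3--134.

\bibitem{Gao} H. Gao, Radon transform for sheaves. arXiv:1712.06453.

\bibitem{Ho} L. H\"ormander, The analysis of linear partial
differential operators I. Second edition, Springer, 1990.

\bibitem{KS} M. Kashiwara, P. Schapira, Sheaves on manifolds.
Springer, 1990.

\bibitem{KP} A. Khovanskii, A. Pukhlikov, Integral transforms based on
Euler characteristic and their applications. Integral Transform. Spec.
Funct. 1 (1993), 19--26.

\bibitem{MT} Y. Matsui, K. Takeuchi, Microlocal study of topological
Radon transforms and real projective duality. Adv. Math. 212 (2007),
191--224.

\bibitem{Ru} M. Rumin, Formes diff\'erentielles sur les vari\'et\'es de
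contact. J. Differential Geom. 39 (1994), 281--330.

\bibitem{Sch} P. Schapira, Tomography of constructible functions. In:
Applied algebra, algebraic algorithms and error-correcting codes,
Lecture Notes in Comput. Sci. 948, Springer, 1995, 427--435.

\bibitem{Vi} O. Viro, Some integral calculus based on Euler
characteristic. In: Topology and geometry, Rohlin Seminar, Lecture
Notes in Math. 1346, Springer, 1988, 127--138.

\end{thebibliography}
\end{document}
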